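\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hg}{hg}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Hadamard products of algebraic series]{The grade of a Hadamard
product of algebraic series}
\author{Claude}
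\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Hadamard product of any number of complex algebraic
power series is algebraic. More generally, we compute the Hadamard grade
and the diagonal grade of every such product and find that they agree.
The proof extends the height of a factorial ratio to a degree function on
P-recursive sequences which, on suitable residue classes, is additive
under products. As an application we classify the bivariate rational
series whose Hadamard square is rational.
\end{abstract}
\maketitle

\section{Introduction}

Let $f=\sum a_nx^n$ and $g=\sum b_nx^n$ be power series with complex
coefficients. Their {\em Hadamard product} is
$$
f\odot g\ :=\ \sum_{n\geq 0}a_nb_n\,x^n .
$$
A product of rational series is rational, and Jungen \cite{jungen} proved
in 1931 that the product of a rational series and an algebraic series is
algebraic. Over a finite field any two algebraic series have an algebraic
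product \cite{furstenberg}. Over $\C$ this fails: the Hadamard square of
$(1-4x)^{-1/2}$ is a complete elliptic integral.

Two invariants measure how far a product is from being algebraic. The
first is due to Allouche and Mend\`es France \cite{amf}, and the second is
studied by Harder and Kramer-Miller in \cite{hkm}. By a {\em rational
series} in several variables we mean the expansion of a quotient $P/Q$ of
polynomials with $Q(0)\neq0$. The {\em diagonal} of a series
$\sum c(u)x^u$ is the one-variable series with coefficients $c(n,\dots,n)$.

\begin{definition}
The {\em Hadamard grade} $\hg(f)$ is $0$ if $f$ is rational, and otherwise
is the least number of algebraic series whose Hadamard product is $f$. The
{\em diagonal grade} $\dg(f)$ is the least $d$ such that $f$ is the
diagonal of a rational series in $d+1$ variables. Either grade is infinite
if no such representation exists.
\end{definition}

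Each grade is at most $1$ exactly when $f$ is algebraic; for $\dg$ this is
a theorem of P\'olya \cite{polya} and Furstenberg \cite{furstenberg}. Our
aim is to compute both grades for an arbitrary Hadamard product of
algebraic series.

Earlier work has concentrated on hypergeometric series. Stanley
\cite{stanley} asked whether $\sum\binom{2n}{n}^kx^n$ is transcendental
for all $k\geq2$, and this was proved by Flajolet \cite{flajolet} and by
Woodcock and Sharif \cite{ws}. Comparing asymptotic expansions of
coefficients, as in \cite{flajolet}, leads to numbers of the form
$\Gamma(\alpha_1)\cdots\Gamma(\alpha_k)/\Gamma(\alpha_1+\dots+\alpha_k)$
with $\alpha_i\in\Q$. For two factors Schneider's theorem on Beta values
is available, but for more factors the transcendence of these numbers is
open in general. Accordingly, most of the bounds of Rivoal and Roques
\cite{rr} for the grade of a hypergeometric series assume the
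Rohrlich--Lang conjecture. Harder and Kramer-Miller \cite{hkm} obtained
unconditional lower bounds from the local monodromy of the minimal
differential equation. They used them to compute the grades of many
hypergeometric series, and showed that Stanley's series has grade $k$. For
a general product the minimal equation is an unknown factor of the
equation obtained by convolution, so its monodromy cannot be read off from
the factors.

Our answer involves residue classes, as it must, since an even series and
an odd series have product zero. The {\em sections} of $f$ are the series
$$
f_{t,r}\ :=\ \sum_{n\geq0}a_{tn+r}\,x^n,\qquad 0\leq r<t .
$$
A {\em singular point} of an algebraic series $f$ is a point of $\C^*$ at
which some branch of $f$ has a pole or is ramified. We call a positive
integer $N$ a {\em period} of $f$ if $\zeta^N=1$ for every root of unity
$\zeta$ which is a quotient of two singular points of $f$. Any finite set
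of algebraic series has a common period.

\begin{theorem}\label{th:main}
Let $f_1,\dots,f_k\in\C[[x]]$ be algebraic series with common period $N$.
For $0\leq r<N$ put $m_r=0$ if one of the sections
$(f_1)_{N,r},\dots,(f_k)_{N,r}$ is a polynomial, and otherwise let $m_r$
be the number of these sections which are not rational. Then
$$
\hg(f_1\odot\cdots\odot f_k)\ =\ \dg(f_1\odot\cdots\odot f_k)
\ =\ \max_{0\leq r<N}m_r .
$$
In particular, the product is algebraic if and only if $m_r\leq1$ for all
$r$.
\end{theorem}

Thus Jungen's theorem, applied on each residue class, accounts for all
algebraic Hadamard products. It also follows that the Hadamard grade of
any series is either infinite or equal to its diagonal grade, and that the
$k$-th Hadamard power of {\em every} irrational algebraic series has grade
exactly $k$.

The proof runs as follows. The {\em height} of a ratio of factorials is
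the number of factorials in the denominator minus the number in the
numerator. It is additive under products, and it equals $1$ when the
generating series is algebraic and irrational \cite{frv}. In
\S\ref{sec:height} we define a height for all P-recursive sequences, in
terms of the poles acquired by the recurrence when the index is perturbed.
In \S\ref{sec:logs} we show that it is a lower bound for the diagonal
grade, and that it equals $1$ for every irrational algebraic series. The
main step is Theorem~\ref{th:additive}: on suitable residue classes the
height is still additive under products. We prove this by writing the
height as the order of a pole of a function on the Galois group of the
recurrence. Theorem~\ref{th:main} is deduced in \S\ref{sec:classification}.

In \S\ref{sec:bivariate} we turn to two variables.
Theorem~\ref{th:bivariate} states that a bivariate rational series has a
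rational Hadamard square exactly when its denominator is a product of
binomials, and that otherwise all its higher Hadamard powers are
transcendental.

\section{Sections and diagonals}\label{sec:sections}

In this section we collect the facts about sections and diagonals that
will be needed. A section of a series $\varphi=\sum c(u)x^u$ in $d$
variables is a series
$$
\psi=\sum_{u\in\N^d}c(t_1u_1+r_1,\dots,t_du_d+r_d)\,x^u,
\qquad 0\leq r_i<t_i .
$$
The series $x^r\psi(x_1^{t_1},\dots,x_d^{t_d})$ is a linear combination of
the series $\varphi(\zeta_1x_1,\dots,\zeta_dx_d)$ with $\zeta_i^{t_i}=1$.
Hence sections of algebraic series are algebraic. Sections of rational
series are rational, since the denominator may be enlarged to a polynomial
in the $x_i^{t_i}$ (compare \cite[\S7]{cdv}). In one variable we have
\begin{equation}\label{eq:section}
x^rf_{t,r}(x^t)\ =\ \frac1t\sum_{\zeta^t=1}\zeta^{-r}f(\zeta x).
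\end{equation}
Taking sections commutes with Hadamard products, and a section of a
diagonal is the diagonal of a section. Therefore
\begin{equation}\label{eq:monotone}
\hg(f_{t,r})\leq\hg(f),\qquad \dg(f_{t,r})\leq\dg(f).
\end{equation}

We divide algebraic series into three {\em types}: polynomials, rational
series which are not polynomials, and irrational series.

\begin{lemma}\label{lem:type}
Let $N$ be a period of the algebraic series $f$, and let $g=f_{N,r}$. Then
all sections of $g$ have the same type as $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:section}, the singular points of $g$ are $N$-th powers of
singular points of $f$. So no quotient of two distinct singular points of
$g$ is a root of unity. Hence, if $b$ is a singular point of $g$ and
$\zeta\neq1$ is a root of unity, all branches of $g(\zeta x)$ are
holomorphic at $b$.

The case of a polynomial is clear. If $g$ is rational and has a pole $b$,
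then the sum in \eqref{eq:section}, written for $g$, is rational and has a
pole at $b$. Suppose that $g$ is irrational. Then some branch of $g$ is
ramified at a point $b\in\C^*$. Otherwise $g$ would be a rational function
of a root of $x$ and, being single-valued near $0$, would be rational.
Continuing the sum along a path which leads to that branch, we find that
the sum is ramified at $b$ as well.
\end{proof}

Denef and Lipshitz \cite[Theorem~6.2]{dl} proved that for every algebraic
series $\varphi\in\C[[x_1,\dots,x_d]]$ there is a rational series
$\sum c(u,j)\,x^uy^j$ in $d+1$ variables such that
$\varphi=\sum_u c(u,u_1+\dots+u_d)\,x^u$.

\begin{lemma}\label{lem:dl}
The diagonal of an algebraic series in $d$ variables has diagonal grade at
most $d$. Consequently $\dg(f)\leq\hg(f)$ for every $f$.
\end{lemma}

\begin{proof}
With the notation above, the diagonal of $\varphi$ is also the diagonal of
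the section $\sum c(u,dj)\,x^uy^j$, which is rational. For the second
statement note that $f_1\odot\cdots\odot f_d$ is the diagonal of
$f_1(x_1)\cdots f_d(x_d)$.
\end{proof}

A series is {\em D-finite} if it satisfies a non-trivial linear
differential equation over $\C(x)$. Let $f\neq0$ be D-finite, and suppose
that its minimal differential operator has at worst a regular singularity
at $0$. We denote by $\nu(f)$ the largest size of a Jordan block of the
local monodromy at $0$ of an irreducible factor of that operator. If $f$
is algebraic the monodromy is finite, so $\nu(f)=1$. We shall use the
following form of the bound of Harder and Kramer-Miller.

\begin{theorem}[\cite{hkm}]\label{th:hkm}
Let $f\neq0$ be the diagonal of a rational series in $d+1\geq2$ variables.
Then $f$ is D-finite, its minimal operator has regular singularities, and
$\nu(f)\leq d$.
\end{theorem}

We recall the reason. The value $f(z)$ is a period of the complement of a
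hypersurface in the torus $x_0\cdots x_d=z$. The cohomology of the torus
is constant in $z$. By excision, duality and resolution of singularities,
every non-constant irreducible factor of the Gauss--Manin connection of
the complement occurs in a smooth projective family of relative dimension
at most $d-1$. The monodromy theorem \cite{katz} bounds the size of its
Jordan blocks by $d$.

\section{The height of a P-recursive sequence}\label{sec:height}

We now define the height and establish its formal properties. Put
$K=\C(s)$. A {\em difference module} is a finite-dimensional $K$-vector
space $M$ with an additive bijection $\sigma$ such that
$\sigma(c(s)u)=c(s+1)\sigma(u)$. If $e$ is a column whose entries form a
basis of $M$, then $\sigma e=Ae$ for a matrix $A\in\GL_q(K)$, where
$q=\dim M$.

Let $\Seq$ be the ring of complex sequences, two sequences being
identified when they agree for $n\gg0$. It is a $K$-algebra in which $s$
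is the sequence $n\mapsto n$, and the shift $(\sigma a)(n)=a(n+1)$ is a
ring automorphism. For $a\in\Seq$ let $M_a$ be the $K$-span of all
$\sigma^ia$, $i\in\Z$. The sequence $a$ is {\em P-recursive} if $M_a$ is
finite-dimensional. This holds if and only if its generating series is
D-finite \cite{stanley}.

Let $\eps$ be an indeterminate and $\OO=\C[[\eps]]$. For a matrix of
Laurent series in $\eps$, we write $\ord$ for the least order of an entry.
Given $M\neq0$ with matrix $A$, choose $n_0\geq1$ such that $A(n)$ is
defined and invertible for all integers $n$ with $|n|\geq n_0$, and set
\begin{equation}\label{eq:transfer}
T:=A(n_0-1+\eps)\,A(n_0-2+\eps)\cdots A(-n_0+\eps),
\qquad p(M):=-\ord T .
\end{equation}
Increasing $n_0$ multiplies $T$ on both sides by elements of $\GL_q(\OO)$.
A change of basis $B\in\GL_q(K)$ replaces $T$ by
$B(n_0+\eps)\,T\,B(-n_0+\eps)^{-1}$, and the outer factors lie in
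$\GL_q(\OO)$ when $n_0$ is large. So the integer $p(M)$ depends only on
$M$. Up to sign, it is the minimal valuation growth introduced by van
Hoeij \cite{vanhoeij}.

\begin{definition}
The {\em height} $h(M)$ of a difference module is the maximum of $p(S)$
over its composition factors $S$, with $h(0)=-\infty$. The height of a
P-recursive sequence $a$, or of its generating series, is $h(M_a)$.
\end{definition}

\begin{lemma}\label{lem:formal}
For P-recursive sequences $a$ and $b$,
$$
h(a+b)\leq\max\{h(a),h(b)\},\qquad h(ab)\leq h(a)+h(b).
$$
The first inequality is an equality if $h(a)\neq h(b)$.
\end{lemma}

\begin{proof}
The module $M_{a+b}$ is a subquotient of $M_a\oplus M_b$. This gives the
first inequality. If $h(a)>h(b)$, we get equality by applying it to
$a=(a+b)-b$.

In a basis adapted to a submodule, $T$ is block triangular, and its
diagonal blocks are the matrices \eqref{eq:transfer} of the submodule and
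of the quotient. Hence $p$ does not increase on passing to a non-zero
subquotient. Moreover $p(S\otimes S')=p(S)+p(S')$, because $\ord$ is
additive on Kronecker products. Now $M_{ab}$ is a subquotient of
$M_a\otimes_KM_b$. So each of its composition factors is a subquotient of
some $S\otimes S'$, with $S$ and $S'$ composition factors of $M_a$ and
$M_b$.
\end{proof}

\begin{example}
Let $a(n)=(cn)!$ with $c$ a positive integer. Then
$T=\prod_{-cn_0<j\leq cn_0}(j+c\eps)$, which has a simple zero, so
$h(a)=-1$. For modules of dimension one the $T$'s multiply. Hence the
height of a ratio of such factorials is the one recalled in the
introduction.
\end{example}

\begin{example}\label{ex:legendre}
The values of the Legendre polynomials,
$$
f_c(x):=(1-2cx+x^2)^{-1/2}=\sum_{n\geq0}P_n(c)\,x^n,
$$
satisfy the recurrence with matrix
$$
A(s)=\begin{pmatrix}0&1\\[2pt]-\dfrac{s}{s+1}&\dfrac{(2s+1)c}{s+1}\end{pmatrix}.
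$$
The only factors of $T$ outside $\GL_2(\OO)$ are $A(\eps)$ and
$A(-1+\eps)$. Their product has at most a simple pole, and its upper left
entry is $(1-\eps)/\eps$. So the module defined by $A$ has $p=1$.
\end{example}

\section{Heights and logarithmic solutions}\label{sec:logs}

In this section we compare the height of a series with the logarithms in
the solutions of its differential equation. We pass between the two by the
algebraic Mellin transform, as in \cite{ls}.

Let $D=\C[x,x^{-1}]\langle\theta\rangle$, where $\theta=x\,d/dx$. We write
$s=\theta$ and $\sigma=x^{-1}$, so that $\sigma s=(s+1)\sigma$. The word
{\em torsion} will refer to the subring $\C[s]$. The map
$\C((x))\to\Seq$ which takes a series to its coefficients is $D$-linear.
Its kernel $\C[x,x^{-1}]$ is the torsion submodule of $\C((x))$.

The functor $E\mapsto\widehat E:=K\otimes_{\C[s]}E$ is exact on
$D$-modules. A simple $D$-module $E$ is either torsion, in which case
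$\widehat E=0$, or torsion-free. In the latter case $\widehat E$ is
simple, since any non-zero submodule meets $E$. If $f$ is D-finite with
coefficient sequence $a$, then $Df$ has finite length and
$\widehat{Df}=M_a$. So the composition factors of $M_a$ are the modules
$\widehat E$, where $E$ runs over the torsion-free composition factors of
$Df$.

\begin{lemma}\label{lem:logs}
Let $E$ be a simple torsion-free $D$-module with $\dim_K\widehat E$ finite.

(i) If $p(\widehat E)\geq j\geq1$, then there is a $D$-linear map
$E\to\C((x))[\log x]$ whose image contains an element of degree $j-1$ in
$\log x$.

(ii) If $E\subset\C((x))$, then $p(\widehat E)\geq1$.
\end{lemma}

\begin{proof}
Let $D$ act on the space $\C((\eps))^\Z$ of two-sided sequences by
$$
(s\alpha)(n)=(n+\eps)\,\alpha(n),\qquad(\sigma\alpha)(n)=\alpha(n+1).
$$
This is its natural action on the formal sums $\sum\alpha(n)x^{n+\eps}$.
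Non-zero polynomials in $s$ act invertibly, so every $D$-linear map
$\phi\colon E\to\C((\eps))^\Z$ extends to $\widehat E$. Choose a basis $e$
of $\widehat E$ inside $E$, with matrix $A$. The maps $\phi$ correspond
bijectively to the solutions $Y=\phi(e)$ of
$$
Y(n+1)=A(n+\eps)\,Y(n),\qquad n\in\Z .
$$
For $\phi\neq0$ the number $\ord Y(n)$ has a constant value $v_+(\phi)$
for $n\geq n_0$, and a constant value $v_-(\phi)$ for $n\leq-n_0$. The
vector $Y(-n_0)$ is arbitrary and $Y(n_0)=TY(-n_0)$. Hence
\begin{equation}\label{eq:growth}
p(\widehat E)=\max_{\phi\neq0}\ \bigl(v_-(\phi)-v_+(\phi)\bigr).
\end{equation}
Any $u\in E$ is a $K$-linear combination of the entries of $e$, and so
$\ord\phi(u)(n)\geq v_\pm(\phi)$ for $\pm n\gg0$.

To prove (i), choose $\phi$ with $v_+(\phi)=0$ and $v_-(\phi)\geq j$. This
is possible by \eqref{eq:growth}, after scaling by a power of $\eps$. For
$u\in E$, the class of $\phi(u)$ modulo the $D$-submodule $\OO^\Z$ has
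finite support. It is therefore killed by a product of factors $s-n$. As
$E$ has no non-zero torsion quotient, we conclude that
$\phi(E)\subset\OO^\Z$. Moreover $\phi(u)(n)\equiv0\bmod\eps^j$ for
$n\ll0$. So the coefficient of $\eps^{j-1}$ in
$$
\exp(\eps\log x)\sum_{n\in\Z}\phi(u)(n)\,x^n
$$
lies in $\C((x))[\log x]$, and it depends $D$-linearly on $u$. It has
degree at most $j-1$ in $\log x$, and the coefficient of
$(\log x)^{j-1}/(j-1)!$ is $\sum\phi(u)(n)|_{\eps=0}\,x^n$. Since
$v_+(\phi)=0$, this is non-zero for some entry $u$ of $e$.

To prove (ii), let $\lambda_0\colon E\to\C$ be the constant term, so that
$\lambda_0(su)=0$. Multiplication by $s$ is injective on $E$. We can
therefore choose successively linear forms $\lambda_1,\lambda_2,\dots$ on
$E$ with $\lambda_i(su)=\lambda_{i-1}(u)$. Then
$\lambda=\sum\lambda_i\eps^i$ satisfies $\lambda(su)=\eps\lambda(u)$. As
$\sigma^ns=(s+n)\sigma^n$, the formula $\phi(u)(n)=\lambda(\sigma^nu)$
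defines a $D$-linear map $E\to\OO^\Z$. Modulo $\eps$, $\phi(u)(n)$ is the
coefficient of $x^n$ in $u$. These coefficients vanish for $n\ll0$, so
$v_-(\phi)\geq1$. A non-zero $u\in E$ is not a Laurent polynomial, so
$v_+(\phi)=0$. Now apply \eqref{eq:growth}.
\end{proof}

\begin{proposition}\label{prop:heights}
Let $f\in\C[[x]]$.

(i) If $f$ is algebraic, then $h(f)$ is $-\infty$, $0$ or $1$ according as
$f$ is a polynomial, is rational but not a polynomial, or is irrational.

(ii) If $f$ is the diagonal of a rational series, then $h(f)\leq\dg(f)$.
\end{proposition}

\begin{proof}
Polynomials have height $-\infty$ by definition. If $f$ is rational and
not a polynomial, then $M_a$ is a non-zero submodule of a sum of modules
$K\cdot(c^n)$ with $c\in\C^*$. These have constant matrices, so $h(f)=0$.

Next we show that $h(f)\leq\nu(f)$ whenever $\nu(f)$ is defined. We may
assume that $j=h(f)\geq1$. By Lemma~\ref{lem:logs}(i), some composition
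factor $E$ of $Df$ embeds in $\C((x))[\log x]$, with an element of degree
$j-1$ in its image. Then $\C(x)\otimes_{\C[x,x^{-1}]}E$ is a composition
factor of the differential module generated by $f$. Its singularity at $0$
is regular, so formal solutions converge. Its local monodromy therefore
has a Jordan block of size at least $j$, as required. Together with
Theorem~\ref{th:hkm} this proves (ii). It also shows that $h(f)\leq1$ for
algebraic $f$.

Finally, let $f$ be algebraic and irrational. The trace
$\Tr\colon\C(x)(f)\to\C(x)$ is $D$-linear. Put $w=\Tr f$. If $w=0$ let
$g=f$. Otherwise let $g=c\,(w\,\theta f-f\,\theta w)$, where $c\in\C[x]$
is a common denominator of $w$ and $\theta w$. In both cases $g\in Df$ and
$\Tr g=0$, and $g\neq0$ because $f$ is not a constant multiple of $w$. All
elements of $Dg$ have trace zero. So $Dg$ contains no non-zero Laurent
polynomial, and is torsion-free. Applying Lemma~\ref{lem:logs}(ii) to a
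simple submodule of $Dg$ gives $h(f)\geq1$.
\end{proof}

\section{Additivity of the height}\label{sec:additive}

The module $M_{ab}$ can be much smaller than $M_a\otimes M_b$. In this
section we show that, on suitable residue classes, it nevertheless retains
a composition factor of the largest possible height.

We first put a recurrence into reduced form. The next result belongs to
the Galois theory of difference equations of van der Put and Singer
\cite[Chapters 1 and 4]{ps}, and $G$ below is the Galois group. We give a
direct proof of the version that we use.

\begin{proposition}\label{prop:reduced}
Let $A\in\GL_q(K)$, and let $Z(n)\in\GL_q(\C)$ satisfy $Z(n+1)=A(n)Z(n)$
for $n\gg0$. There is an integer $t\geq1$ with the following property. For
each $0\leq r<t$ there are a connected algebraic subgroup
$G\subset\GL_q(\C)$ and a matrix $B\in\GL_q(K)$ such that
$$
Z'(n):=B(n)^{-1}Z(tn+r)
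$$
lies in $G$ for $n\gg0$, every tail of the sequence $(n,Z'(n))$ is Zariski
dense in $\C\times G$, and $Z'(n+1)=A'(n)Z'(n)$ with $A'\in G(K)$.
\end{proposition}

\begin{proof}
Put $z_n=(n,Z(n))\in\C\times\GL_q(\C)$. The Zariski closures of the tails
of this sequence decrease, so they are eventually equal to a closed set
$X$. We discard the earlier terms. In each irreducible component of $X$,
the points of any tail which lie on that component are dense. In
particular each component dominates $\C$.

The map $\tau(s,g)=(s+1,A(s)g)$ is an isomorphism between open subsets of
$\C\times\GL_q(\C)$ which contain the fibres over all large integers. It
sends $z_n$ to $z_{n+1}$, and hence it permutes the components of $X$.
Choose a large $n$ such that $z_n$ lies on only one component $X'$. Then
$z_{n+i}$ lies only on $\tau^iX'$. So the components are permuted
cyclically. If $t$ is their number, the tails of each subsequence
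$(z_{tn+r})$ are dense in a single component. Replacing $Z(n)$ by
$Z(tn+r)$ and $A(s)$ by $A(ts+r+t-1)\cdots A(ts+r)$, we may assume that
$X$ is irreducible.

Let $G=\{\gamma\in\GL_q(\C):X\gamma=X\}$. Suppose that $n$ is large and
$z_n\gamma\in X$. Applying $\tau$ repeatedly gives $z_{n+i}\gamma\in X$
for all $i\geq0$, so $X\gamma\subset X$ and $\gamma\in G$. Thus the fibre
of $X$ over $n$ is $Z(n)G$.

It follows that the image of $X$ in $\C\times(\GL_q(\C)/G^\circ)$ is an
irreducible curve of degree $[G:G^\circ]$ over the $s$-line. The map $\tau$
induces a birational automorphism of this curve which lifts
$s\mapsto s+1$. So the finite set of branch points in $\C$ of its smooth
model is invariant under translation by $1$, and must be empty. Hence the
degree is $1$ and $G$ is connected.

The curve now defines a $K$-point of $\GL_q/G$, and the generic fibre of
$X$ is the $G$-torsor above it. Every torsor over $\C(s)$ under a connected
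linear algebraic group has a rational point \cite[III, \S2.3]{serre}. Let
$B\in\GL_q(K)$ be such a point. Away from finitely many fibres,
$(s,g)\mapsto(s,B(s)^{-1}g)$ maps $X$ isomorphically onto $\C\times G$.
This proves the first two assertions. Finally,
$A'(s)=B(s+1)^{-1}A(s)B(s)$ takes values in $G$ at all large integers, so
it lies in $G(K)$.
\end{proof}

The following proof evaluates a function on a generic translate of a point
of $G$ over $\C((\eps))$. This is the construction of invariant valuations
used by Luna and Vust \cite{lv}.

\begin{theorem}\label{th:additive}
Let $a_1,\dots,a_k$ be P-recursive sequences. There is an integer $t\geq1$
such that, for each $0\leq r<t$,
$$
h(bb')=h(b)+h(b')
$$
for all $b,b'$ in the $K$-subalgebra of $\Seq$ generated by the sequences
$n\mapsto a_i(tn+r)$.
\end{theorem}

\begin{proof}
We may assume that $M_{a_1}+\dots+M_{a_k}\neq0$. Let $e$ be a basis of
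this module, with matrix $A$, and let $Z$ be as in
Proposition~\ref{prop:reduced}. Then $e(n)=Z(n)v$ for a constant vector
$v$. Take $t$ from the proposition, fix $r$, and from now on write $A,Z$
for $A',Z'$. By density, the homomorphism
$$
R:=K\otimes_\C\C[G]\longrightarrow\Seq,\qquad
P\longmapsto\bigl(n\mapsto P(n,Z(n))\bigr),
$$
is injective. Its image contains the sequences $a_i(tn+r)$, and the shift
acts on $R$ by $(\sigma P)(s,g)=P(s+1,A(s)g)$. We prove that $h$ is
additive on $R$.

Call a finite-dimensional subspace $W\subset\C[G]$ {\em stable} if it is
invariant under left translations. If $w$ is a column whose entries form a
basis of $W$, then $w(\gamma g)=\rho(\gamma)w(g)$ for an algebraic
representation $\rho$ of $G$. We write the elements of $W$ as $cw$, with
$c$ a row vector. The stable subspaces of $W$ are then the annihilators of
the subrepresentations of $\rho$. Since $\sigma w=\rho(A)w$, the space
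$K\otimes W$ is a difference module. Every element of $R$ lies in such a
module.

\smallskip
{\em Step 1. Every submodule $M$ of $K\otimes W$ equals $K\otimes W'$ for
a stable subspace $W'$.} Let the entries of $C(s)w$ be a basis of $M$. Then
$C(s+1)\rho(A(s))=A_M(s)C(s)$, where $A_M$ is the matrix of $M$. Hence
$$
C(n+1)\rho(Z(n+1))=A_M(n)\,C(n)\rho(Z(n)),\qquad n\gg0 .
$$
So the kernel $V$ of $C(n)\rho(Z(n))$ is independent of $n\gg0$, and has
codimension $\dim M$. By density, $C(s)\rho(g)V=0$ for all $g\in G$.
Counting dimensions, we see that $V$ is a subrepresentation and that the
rows of $C$ span its annihilator over $K$. This proves the claim.

\smallskip
{\em Step 2. The height of $K\otimes W$.} Form the matrix $T$ of
\eqref{eq:transfer} from $A$. It lies in $G(\C(\eps))$. For $|n|\geq n_0$
we have $A(n+\eps)\in G(\OO)$, so the same $n_0$ serves for $\rho(A)$,
whatever the representation $\rho$. By Step~1, the composition factors of
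$K\otimes W$ have matrices $\rho_i(A)$, where the $\rho_i$ are the
composition factors of $\rho$. Therefore
$h(K\otimes W)=\max_i(-\ord\rho_i(T))$.

Choose a Levi decomposition $G=U\rtimes L$, with $U$ unipotent and $L$
reductive, and let $\pi\colon G\to L\subset G$ be the projection. The
group $U$ acts trivially in each $\rho_i$, and $\rho|_L$ is semisimple.
Hence $\rho\circ\pi\cong\bigoplus_i\rho_i$. Putting $S=\pi(T)$, we obtain
\begin{equation}\label{eq:levi}
h(K\otimes W)=-\ord\rho(S).
\end{equation}
The point $S\in G(\C(\eps))$ does not depend on $W$.

\smallskip
{\em Step 3. The height of an element.} Since $G$ is connected, the ring
$R'=K\otimes_\C\C[G\times G]$ is a domain. Define a ring homomorphism
$$
\Phi\colon R\longrightarrow R'((\eps)),\qquad
\Phi(P)(s,\gamma,g)=P(s,\gamma Sg).
$$
We claim that $h(P)=-\ord\Phi(P)$. As $\ord$ is additive on products in
$R'((\eps))$, this will finish the proof.

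Let $P\neq0$. By Step~1, $M_P=K\otimes W$ for a stable subspace $W$. Write
$P=c(s)w$, so that
$$
\Phi(P)=c(s)\rho(\gamma)\,\rho(S)\,w(g).
$$
The entries $u_i(s,\gamma)$ of the row $c(s)\rho(\gamma)$ are linearly
independent over $\C$. Otherwise $c(s)$ would annihilate a non-zero
subrepresentation, and $P$ would lie in a proper submodule of $M_P$. The
entries $w_j(g)$ are also linearly independent, and hence so are the
products $u_iw_j\in R'$. From $\Phi(P)=\sum_{i,j}\rho(S)_{ij}\,u_iw_j$ we
get $\ord\Phi(P)=\ord\rho(S)$. The claim follows from \eqref{eq:levi}.
\end{proof}

\section{Classification of algebraic Hadamard products}
\label{sec:classification}

We can now compute the grades of a product of algebraic series.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $F=f_1\odot\cdots\odot f_k$ and $m=\max_rm_r$. If $m_r=0$, then
$F_{N,r}$ is a polynomial or a product of rational series, so it is
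rational. In particular, if $m=0$ then $F$ is rational and both grades
vanish. Assume that $m\geq1$.

We first show that $\hg(F)\leq m$. If $m_r\geq1$, Jungen's theorem lets us
absorb the rational factors of $F_{N,r}$ into one of the irrational ones.
Inserting copies of the unit $1/(1-x)$ where necessary, we can therefore
write
$$
F_{N,r}=g_{1,r}\odot\cdots\odot g_{m,r}
$$
for every $r$, with all $g_{i,r}$ algebraic. Then
$F=g_1\odot\cdots\odot g_m$, where the series
$g_i=\sum_rx^rg_{i,r}(x^N)$ are algebraic.

For the lower bound choose $r$ with $m_r=m$. Apply
Theorem~\ref{th:additive} to the coefficients of the series $(f_i)_{N,r}$.
With the resulting $t$, put $\tilde f_i=((f_i)_{N,r})_{t,0}$. By
Lemma~\ref{lem:type}, none of the $\tilde f_i$ is a polynomial and exactly
$m$ of them are irrational. Their Hadamard product $\tilde F$ is a section
of $F$. By Theorem~\ref{th:additive} and Proposition~\ref{prop:heights}(i),
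$$
h(\tilde F)=h(\tilde f_1)+\dots+h(\tilde f_k)=m .
$$
Proposition~\ref{prop:heights}(ii), \eqref{eq:monotone} and
Lemma~\ref{lem:dl} now give
\[
m=h(\tilde F)\leq\dg(\tilde F)\leq\dg(F)\leq\hg(F)\leq m .\qedhere
\]
\end{proof}

\begin{remark}
The equality $\hg(F)=m$, and with it the criterion for algebraicity, does
not depend on Lemma~\ref{lem:dl} or Theorem~\ref{th:hkm}. Indeed,
Lemma~\ref{lem:formal} and Proposition~\ref{prop:heights}(i) give
$h(\tilde F)\leq\hg(\tilde F)$ directly.
\end{remark}

The height also controls sums of products. In particular, Stanley's
question has the same answer for any irrational algebraic series and any
non-linear polynomial.

\begin{corollary}
Let $\sum a_nx^n$ be algebraic and irrational, and let $P\in\C[y]$ have
degree at least $2$. Then $\sum P(a_n)x^n$ is transcendental.
\end{corollary}

\begin{proof}
Some section modulo a period is irrational. By Lemma~\ref{lem:type},
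Proposition~\ref{prop:heights}(i) and Theorem~\ref{th:additive}, it has a
section whose coefficient sequence $b$ satisfies $h(b^i)=i$ for all
$i\geq0$. Lemma~\ref{lem:formal} gives $h(P(b))=\deg P\geq2$. So
$\sum P(a_n)x^n$ has a section which is not algebraic.
\end{proof}

\begin{example}
Consider again the series $f_c$ of Example~\ref{ex:legendre}. If
$c=\cos\vartheta$ with $\vartheta\in\C\setminus\pi\Q$, then $f_c$ is
irrational, its singular points are $e^{\pm i\vartheta}$, and $1$ is a
period. For any $c_1,\dots,c_k$ of this form, whatever relations hold
among them, both grades of
$$
\sum_{n\geq0}P_n(c_1)\cdots P_n(c_k)\,x^n
$$
equal $k$. By contrast, $f_0=(1+x^2)^{-1/2}$ is even, and
$$
\Bigl(f_0+\frac{x}{1-x^2}\Bigr)\odot\Bigl(xf_0+\frac{1}{1-x^2}\Bigr)
=(1+x)f_0 .
$$
Both factors are irrational, but $N=2$ and $m_0=m_1=1$.
\end{example}

\section{Hadamard powers of bivariate rational series}\label{sec:bivariate}

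In this section we apply Theorem~\ref{th:main} to series
$f=\sum_{u\in\N^2}a(u)x^u$ in two variables, whose Hadamard product is
again taken coefficientwise. As in Cattani, Dickenstein and Rodr\'{\i}guez
Villegas \cite[\S3]{cdv}, we test rationality on the series
$$
f_\delta(t):=\sum_{n\geq0}a(n\delta)\,t^n,
$$
where $\delta\in\Z_{>0}^2$ is primitive. This is the diagonal of the
section $\sum a(\delta_1u_1,\delta_2u_2)x^u$. Using Lemma~\ref{lem:dl} in
the algebraic case, we get
\begin{equation}\label{eq:lines}
\dg(f_\delta)\leq1\ \text{ if $f$ is rational},\qquad
\dg(f_\delta)\leq2\ \text{ if $f$ is algebraic}.
\end{equation}
By a {\em binomial} we mean a polynomial $1-cx^u$ with $c\in\C^*$ and
$u\in\N^2\setminus\{0\}$. Throughout, $f=P/Q$ is a rational series, with
$P$ and $Q$ coprime and $Q(0)=1$.

\begin{lemma}\label{lem:line}
If $Q$ is not a product of binomials, then $(x^wf)_\delta$ is irrational
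for some $w\in\N^2$ and some primitive $\delta\in\Z_{>0}^2$.
\end{lemma}

\begin{proof}
Let $Q_0$ be an irreducible factor of $Q$, with $Q_0(0)=1$, which is not a
binomial. It is not a polynomial in a single monomial, so it has two
linearly independent exponents $v,v'$. Let $\delta$ be the primitive
vector in the direction of $v+v'$, and put
$\ell(u)=\delta_2u_1-\delta_1u_2$. Then $\ell(v)=-\ell(v')\neq0$. Choose
an integral linear form $\lambda$ with $\lambda(\delta)=1$. The rule
$x^u=y^{\ell(u)}t^{\lambda(u)}$ defines coordinates $(y,t)$ on $(\C^*)^2$,
in which
$$
f=\sum_{j\in\Z}f_j(t)\,y^j,\qquad
f_j(t)=\sum_{\ell(u)=j}a(u)\,t^{\lambda(u)} .
$$
For each $j$ there is a $w\in\N^2$ with $\ell(w)=-j$, and then
$(x^wf)_\delta=t^{\lambda(w)}f_j$. It is therefore enough to show that the
$f_j$ are not all rational. Suppose that they are.

Fix a torus $|y|=\eta$, $|t|=\kappa$ inside an open bidisc, centred at
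$x=0$, on which $Q$ does not vanish. Write $f=f_++f_-$, where $f_+$
collects the terms with $j\geq0$. For $|t|=\kappa$, the function $f_+$ has
no poles in $|y|\leq\eta$, and $f_-$ has none in $|y|\geq\eta$. In the
identity $Qf_+=P-Qf_-$, the powers of $y$ are bounded below on the left
and above on the right. So $Qf_+\in\C(t)[y,y^{-1}]$, and $f_+$ and $f_-$
are rational functions of $(y,t)$. One of them has a pole along the
irreducible curve $Q_0=0$. Hence, for all but finitely many $t$ with
$|t|=\kappa$, the roots $y\in\C^*$ of $Q_0$ all lie on the same side of
the circle $|y|=\eta$.

On the other hand, this circle is contractible in the bidisc, so $Q_0$ has
winding number $0$ along it. For all but finitely many $t$, the Laurent
polynomial $Q_0$ contains both positive and negative powers of $y$. By the
argument principle it has roots on both sides of the circle, which is a
contradiction.
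\end{proof}

\begin{theorem}\label{th:bivariate}
For a bivariate rational series $f=P/Q$ as above, the following are
equivalent:
\begin{itemize}
\item[(i)] $Q$ is a product of binomials;
\item[(ii)] all Hadamard powers $f^{\odot k}$ are rational;
\item[(iii)] $f\odot f$ is rational;
\item[(iv)] $f^{\odot k}$ is algebraic for some $k\geq3$.
\end{itemize}
\end{theorem}

\begin{proof}
To see that (i) implies (ii), we check that the series whose denominator
is a product of binomials are closed under $\odot$. By linearity it is
enough to consider $x^w/\prod_i(1-c_ix^{u_i})$ and
$x^{w'}/\prod_j(1-c'_jx^{u'_j})$. Let $H(z,z')=\sum z^\alpha z'^{\beta}$,
the sum being over the solutions in non-negative integers of
$$
w+\sum_i\alpha_iu_i=w'+\sum_j\beta_ju'_j .
$$
The series $H$ is rational, and its denominator is a product of factors
$1-z^\alpha z'^\beta$ in which $(\alpha,\beta)$ is a non-zero non-negative
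solution of the homogeneous system \cite[Chapter~I, \S3]{cca}. For such a
solution $\sum\alpha_iu_i\neq0$. The substitution $z_i=c_ix^{u_i}$,
$z'_j=c'_j$ thus turns these factors into binomials, and it turns $H$ into
the Hadamard product.

Clearly (ii) implies (iii) and (iv). Suppose now that (i) fails. Take $w$
and $\delta$ from Lemma~\ref{lem:line}, and put $g=(x^wf)_\delta$. This
series is irrational, and it is algebraic by \eqref{eq:lines}. Since
$(x^wf^{\odot k})_\delta=g^{\odot k}$, Theorem~\ref{th:main} gives
$$
\dg\bigl((x^wf^{\odot k})_\delta\bigr)=k .
$$
By \eqref{eq:lines}, $f^{\odot k}$ is not rational for $k\geq2$ and is not
algebraic for $k\geq3$.
\end{proof}

\begin{example}
The bound $k\geq3$ in (iv) cannot be lowered. For $f=1/(1-x_1-x_2)$,
$$
f\odot f=\sum_{u\in\N^2}\binom{u_1+u_2}{u_1}^2x^u
=\frac{1}{\sqrt{(1-x_1-x_2)^2-4x_1x_2}}
$$
is algebraic.
\end{example}

\begin{remark}
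We do not know whether (i) and (iii) remain equivalent in three or more
variables. There the diagonals of a rational series can have height $2$,
so the argument above does not apply.
\end{remark}

\end{document}
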